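\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \medbreak}
\newtheorem{theorem}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{A tight Dilworth-type theorem for several partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox's bipartite analogue of Dilworth's theorem states that every partial order on $n$ elements contains two sets of size $\Omega(n/\log n)$ that are completely comparable or completely incomparable. For $r\geq 2$ partial orders on the same set, the correct bound has been open since the work of Fox and Pach. We show that it is $\Theta(n/(\log n)^r)$ for every fixed $r$, which matches a construction of Kor\'andi and Tomon. More generally, we find $k$ disjoint sets of size at least $\lfloor n/(k^{C}(\log n)^r)\rfloor$, where $C=2^{O(r)}$, which in each of the orders are increasing, decreasing or pairwise incomparable. In the best previous bound, due to Fox and Pham, the exponent of $\log n$ grows exponentially with $r$. The proof adapts a covering argument that Choromanski used for tournaments.
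\end{abstract}

\noindent{\bf Keywords:} Dilworth's theorem, comparability graphs, pure pairs, the strong Erd\H{o}s-Hajnal property

\section{Introduction}

Dilworth's theorem \cite{dilworth} implies that every partial order on $n$ elements has a chain or an antichain of size at least $\sqrt n$. In the bipartite version one looks for two disjoint sets such that either the first lies entirely below the second, or no element of the first is comparable with an element of the second. Fox \cite{fox} proved that two such sets of size $\Omega(n/\log n)$ always exist, and that this is best possible.

Motivated by intersection graphs of convex sets, Fox and Pach \cite{foxpach} studied the same problem for $r$ partial orders on a common ground set. They found two sets of size $n2^{-(1+o(1))(\log\log n)^r}$, and gave a construction in which the largest possible size is $O(n(\log\log n)^{r-1}/(\log n)^r)$. Kor\'andi and Tomon \cite{kt} improved the upper bound to $O(n/(\log n)^r)$. Fox and Pham \cite{foxpham} improved the lower bound to $n/(\log n)^{C}$ by way of a multipartite theorem, with an exponent $C$ that grows exponentially with $r$. As far as we know, the right exponent has not been determined for any $r\geq 2$. Related results for ordered graphs appear in \cite{pachtomon} and \cite{pure6}.

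We show that the right exponent is $r$, both in the problem of Fox and Pach and in the multipartite theorem of Fox and Pham. To state this precisely we fix some terminology.

An \emph{order} is a strict partial order on a finite set, and logarithms are to base two. Let $<$ be an order on $V$ and let $A,B\subseteq V$ be disjoint. We write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$. The sets $A,B$ are \emph{incomparable} if no element of $A$ is comparable with an element of $B$. The \emph{comparability graph} of $<$ has vertex set $V$, and its edges are the comparable pairs. In a graph, two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is.

Let $f_r(n)$ be the largest $m$ such that, for any orders $<_1,\ldots,<_r$ on an $n$-element set, there are disjoint sets $A,B$ of size $m$ for which either
\begin{itemize}
\item $A<_iB$ for some $i$, or
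\item $A,B$ are incomparable in each of $<_1,\ldots,<_r$.
\end{itemize}
The construction of Kor\'andi and Tomon \cite{kt} gives the following.

\begin{theorem}\label{upper}
For every $r\geq 1$ there is $c>0$ such that, for all large $n$, some $n$-vertex graph is a union of $r$ comparability graphs and has no complete or anticomplete pair of sets that both have size more than $cn/(\log n)^r$. In particular $f_r(n)=O_r(n/(\log n)^r)$.
\end{theorem}

A sequence $(A_1,\ldots,A_k)$ of pairwise disjoint sets is \emph{homogeneous} for an order $<$ if $A_1<\cdots<A_k$, or $A_k<\cdots<A_1$, or its terms are pairwise incomparable. The theorem of Fox and Pham \cite{foxpham} is as follows.

\begin{theorem}\label{previous}
For every $r\geq 1$ there is $C$ such that, for all $k\geq 2$, any $r$ orders on a set of $n\geq 2$ elements admit a sequence of $k$ sets, each of size at least $\lfloor n/(k\log n)^{C}\rfloor$, that is homogeneous for all of them.
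\end{theorem}

Our main result is:

\begin{theorem}\label{main}
For every $r\geq 1$ there is $C=2^{O(r)}$ with the following property. Let $k\geq 2$ and $m\geq 1$ be integers. Then any $r$ orders on a set with at least $k^{C}m(\log 2m)^r$ elements admit a sequence of $k$ sets, each of size at least $m$, that is homogeneous for all of them.
\end{theorem}

On a set of $n$ elements we may thus take $m=\lfloor n/(k^C(\log n)^r)\rfloor$. Two sets that are homogeneous for all the orders are complete or anticomplete in the union of the comparability graphs. Hence \ref{upper} shows that, for fixed $k$ and $r$, this value of $m$ is optimal up to a constant factor. The case $k=2$ settles the problem of Fox and Pach:

\begin{theorem}\label{corollary}
For every fixed $r\geq 1$ we have $f_r(n)=\Theta(n/(\log n)^r)$.
\end{theorem}

For the function $f_r$ itself there is a shorter proof, whose constant is absolute. It therefore also applies when $r$ grows with $n$.

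\begin{theorem}\label{explicit}
If $r,m\geq 1$ and $n\geq m(2^{16}\log 2m)^r$, then $f_r(n)\geq m$.
\end{theorem}

The exponent of $k$ in \ref{main} has to be exponential in $r$, by a standard construction (see \cite{kruskal}). Consider the vectors with entries in $\{1,\ldots,k-1\}$ whose coordinates are indexed by the sign patterns $\sigma\in\{+,-\}^r$ with $\sigma_1=+$, listed in a fixed order. Let $<_i$ compare two vectors at the first coordinate $\sigma$ where they differ, in the usual direction if $\sigma_i=+$ and in the opposite direction otherwise. In a sequence of vectors that is monotone in all $r$ orders, every two terms first differ at the same coordinate. Such a sequence has at most $k-1$ terms. There are $(k-1)^{2^{r-1}}$ vectors, so taking $m=1$ and $k$ large gives $C\geq 2^{r-1}$. The same example shows that no bound of the form in \ref{previous}, with a common exponent for $k$ and $\log n$, can give \ref{corollary} for large $r$.

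Our starting point is the covering argument in Choromanski's work on pairs of excluded tournaments \cite[4.2--4.5]{choromanski}. Given three large sets, he takes vertices of one set in turn until their neighbourhoods cover half of one of the other two. If a suitable three-vertex star is absent, the covered part of that set and the uncovered part of the other have all their edges directed the same way. For his central star, absence means that the backward edges are transitive, so the argument applies to partial orders. Its weakness is that one cannot choose which set is covered first. Choromanski handles this by excluding a second tournament and applying Ramsey's theorem.

We have no second excluded pattern. Instead we arrange that all the sets are covered at the same rate, which costs one logarithmic factor for each order. We also choose the covering elements at random, so that the coverings for different orders can be run independently and then intersected.

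Some further ingredients are borrowed. Fox \cite{fox} used the observation that an element with many elements above it and many below it yields a pair $A<B$. Sorting vertices by degree and keeping those with a unique neighbour in a selected set is a device used by Tomon \cite{tomon} and by Pach and Tomon \cite{pachtomon}. The argument in the Appendix, which compares elements by the size of the interval between them, follows Fox and Pham \cite{foxpham}.

The remaining sections contain the following:
\begin{itemize}
\item Sections 2 and 3 set up products of random sequences and the structures on which we use them;
\item Section 4 develops the covering argument and proves \ref{explicit} and \ref{main};
\item the Appendix proves that the structures of Section 3 exist.
\end{itemize}

\section{Product sequences}

A sequence $(A_1,\ldots,A_\ell)$ of pairwise disjoint, possibly empty, sets is \emph{pure} for an order $<$ if its terms are pairwise incomparable, or can be renumbered so that $A_i<A_j$ whenever $i<j$. A pure sequence stays pure if we delete terms, shrink terms, or reverse the order $<$.

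We say that $(A_1,\ldots,A_\ell)$ \emph{catches} a tuple $(v_1,\ldots,v_\ell)$ if $v_j\in A_j$ for every $j$. Suppose that $(A^i_1,\ldots,A^i_\ell)$, for $i=1,\ldots,r$, are independent random sequences, and that the $i$th is always pure for $<_i$. Their \emph{product} is the random sequence with terms
$$A_j=A^1_j\cap\cdots\cap A^r_j \qquad (1\leq j\leq \ell).$$
It is pure for all of $<_1,\ldots,<_r$. The probability that it catches a given tuple is the product of the corresponding probabilities for its factors.

The next lemma turns such probabilities into large sets.

\begin{theorem}\label{averaging}
Let $\ell\geq 2$ and $0<p\leq 1$, and let $S_1,\ldots,S_\ell$ be nonempty finite sets. Suppose that at least half of the tuples in $S_1\times\cdots\times S_\ell$ are each caught with probability at least $p^\ell$ by a random sequence $(A_1,\ldots,A_\ell)$. Then some outcome satisfies both of the following:
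\begin{itemize}
\item $|A_j\cap S_j|\geq \frac12p^{\ell}|S_j|$ for every $j$;
\item $|A_j\cap S_j|\geq \frac12p^{2}|S_j|$ for at least $\ell/2$ values of $j$.
\end{itemize}
\end{theorem}

\Proof
Put $x_j=|A_j\cap S_j|/|S_j|\in[0,1]$. The product $x_1\cdots x_\ell$ is the proportion of tuples that are caught, so its expectation is at least $p^\ell/2$. Fix an outcome with $x_1\cdots x_\ell\geq p^\ell/2$. The first assertion follows because every $x_j$ is at most one. If the second failed, then more than $\ell/2$ of the $x_j$ would be less than $p^2/2$. Their product would be less than $(p^2/2)^{\ell/2}\leq p^\ell/2$, a contradiction.
\bbox

\section{$(t,B)$-structures}

For an order $<$, a set $W$ and $v\in W$, define the \emph{down-set} and the \emph{up-set} of $v$ in $W$ by
$$D_W(v)=\{z\in W: z\leq v\},\qquad U_W(v)=\{z\in W: v\leq z\}.$$
Both contain $v$.

Let orders $<_1,\ldots,<_r$ on $V$ be given. A nonempty set $W\subseteq V$ is a \emph{$(t,B)$-structure} if each of the orders is of one of the following two types on $W$:
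\begin{itemize}
\item \emph{layered}: $W$ has a partition into at most $B$ nonempty sets $X_1<X_2<\cdots$, called \emph{layers}, each of size at most $|W|/t$;
\item \emph{thin}: possibly after reversing the order, $|U_W(v)|\leq |W|/t$ for every $v\in W$.
\end{itemize}

Such a structure can be found at a cost that is polynomial in $t$ and does not depend on $|V|$. The proof is in the Appendix.

\begin{theorem}\label{structure}
Let $r\geq 1$ and $t\geq 2$ be integers and let $B=(12t)^{3^r}$. Any $r$ orders on a set of $n\geq B$ elements admit a $(t,B)$-structure of size at least $n/B$.
\end{theorem}

\section{Covering by up-sets}

We first recall the argument of \cite[4.4]{choromanski} in the language of orders. Suppose that no element of $Y$ is below an element of $X$. Choose elements $z_1,z_2,\ldots$ one at a time, and let $N$ be the union of their up-sets. If at some moment $N$ contains half of $X$ and at most half of $Y$, then $X\cap N$ and $Y\setminus N$ are large and incomparable. This can fail because $Y$ may always be covered much sooner than $X$.

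When the $z_i$ are random, an element $v$ is covered after about $|W|/|D_W(v)|$ steps. So elements whose down-sets have similar sizes are covered at similar rates. Our first lemma runs $\ell$ such coverings side by side and stops each while it still covers only a small part of these elements.

Call a tuple $(v_1,\ldots,v_\ell)$ of elements of $W$ \emph{separated} in $W$ if, for every $j$, at least half of the elements of $D_W(v_j)$ belong to no $D_W(v_h)$ with $h\neq j$.

\begin{theorem}\label{covering}
Let $<$ be an order on $W$, let $\ell\geq 2$ be an integer, and let $d,\Lambda\geq 1$ be real numbers. There is a random sequence $(A_1,\ldots,A_\ell)$ of pairwise disjoint and pairwise incomparable subsets of $W$ with the following property. Every separated tuple $(v_1,\ldots,v_\ell)$ that satisfies $d\leq |D_W(v_j)|\leq \Lambda d$ for all $j$ is caught with probability at least $(8\ell^2\Lambda)^{-\ell}$.
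\end{theorem}

\Proof
Let $q=1/(2\ell^2\Lambda d)$. Independently, give each element of $W$ colour $j$ with probability $q$, for $j=1,\ldots,\ell$, and leave it uncoloured with probability $1-\ell q$. Let $N_j$ be the union of the sets $U_W(z)$ over all $z$ of colour $j$, and put
$$A_j=N_j\setminus\bigcup_{h\neq j}N_h.$$
These sets are pairwise disjoint. If $u\in A_j$ and $u<v$, then $v\in N_j$ by transitivity, and so $v\notin A_h$ for $h\neq j$. Thus they are pairwise incomparable.

Let $(v_1,\ldots,v_\ell)$ be as in the statement, and let $Y=D_W(v_1)\cup\cdots\cup D_W(v_\ell)$. Then $|Y|\leq \ell\Lambda d$. For each $j$ choose $z_j\in D_W(v_j)$ that belongs to none of the other $\ell-1$ down-sets. The $z_j$ are distinct, and there are at least $(d/2)^\ell$ ways to choose them.

Consider the event that each $z_j$ has colour $j$ and all other elements of $Y$ are uncoloured. Its probability is
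$$q^\ell(1-\ell q)^{|Y|-\ell}\geq q^\ell(1-\ell q|Y|)\geq \tfrac12 q^\ell.$$
On this event $z_j$ is the only coloured element of $D_W(v_j)$, so $v_j\in A_j$ for every $j$. Different choices of $(z_1,\ldots,z_\ell)$ give disjoint events. Hence the tuple is caught with probability at least
$$\tfrac12(qd/2)^\ell=\tfrac12(4\ell^2\Lambda)^{-\ell}\geq(8\ell^2\Lambda)^{-\ell}.$$
\bbox

Small up-sets make most tuples separated.

\begin{theorem}\label{separated}
Let $<$ be an order on $W$ with $|U_W(z)|\leq M$ for every $z\in W$. Let $S_1,\ldots,S_\ell\subseteq W$ each have size at least $s>0$. Then the proportion of tuples in $S_1\times\cdots\times S_\ell$ that are not separated in $W$ is at most $2\ell^2M/s$.
\end{theorem}

\Proof
Choose the $v_j\in S_j$ independently and uniformly. Fix $j$ and condition on $v_j$. For $z\in D_W(v_j)$ and $h\neq j$, we have $z\in D_W(v_h)$ exactly when $v_h\in U_W(z)$. This has probability at most $M/s$. So the expected proportion of $D_W(v_j)$ that lies in another of the down-sets is at most $\ell M/s$. By Markov's inequality, this proportion exceeds $1/2$ with probability at most $2\ell M/s$. Summing over $j$ gives the result.
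\bbox

The next lemma equalises the rates of covering. It is the source of the logarithmic factors.

\begin{theorem}\label{equalise}
Let $<$ be an order on a nonempty set $W$ with $|U_W(z)|\leq M$ for every $z\in W$. There are $d\geq 1$ and $S\subseteq W$ such that $|S|\geq |W|/(2\log 4M)$ and $d\leq |D_W(v)|\leq 2d$ for every $v\in S$.
\end{theorem}

\Proof
We have $\sum_{v\in W}|D_W(v)|=\sum_{z\in W}|U_W(z)|\leq M|W|$. So at least half of the elements $v$ satisfy $1\leq|D_W(v)|\leq 2M$. On these elements $\lfloor\log|D_W(v)|\rfloor$ takes at most $\log 4M$ values. Let $a$ be its most frequent value, let $S$ be the set on which that value is taken, and put $d=2^a$.
\bbox

These lemmas already give the bound for $f_r$.

\medbreak
\noindent{\bf Proof of \ref{explicit}.}\ \
Let $<_1,\ldots,<_r$ be orders on a set $V$ of size $n$. We may assume that there are no sets $A,B$ of size $m$ with $A<_iB$ for some $i$. Since $D_V(v)<U_V(v)\setminus\{v\}$, it follows that in each order every element $v$ satisfies $|D_V(v)|\leq m$ or $|U_V(v)|\leq m$.

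Put $V_0=V$. For $i=1,\ldots,r$ in turn we define $V_i\subseteq W_i\subseteq V_{i-1}$. After reversing $<_i$ if necessary, at least half of the elements of $V_{i-1}$ have at most $m$ elements in their up-set under $<_i$. Let $W_i$ be the set of these elements. Apply \ref{equalise} to $<_i$ on $W_i$ with $M=m$, and call the resulting set and number $V_i$ and $d_i$. Then
$$|V_i|\geq \frac{|V_{i-1}|}{4\log 4m}\geq\frac{|V_{i-1}|}{8\log 2m}.$$
Thus $S=V_r$ has size at least $2^{13r}m$.

By \ref{separated}, the proportion of pairs in $S\times S$ that fail to be separated in $W_i$ under $<_i$, for some $i$, is at most $8rm/|S|\leq 1/2$. For each $i$ apply \ref{covering} to $<_i$ on $W_i$, with $\ell=2$, $d=d_i$ and $\Lambda=2$. Take the product $(A_1,A_2)$ of these $r$ random sequences, chosen independently. Its two terms are incomparable in every order. It catches each pair that is separated for every $i$ with probability at least $p^2$, where $p=64^{-r}$. By the first assertion of \ref{averaging}, in some outcome both terms have size at least $2^{-12r-1}|S|\geq m$.
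\bbox

In that proof a single pair $A<_iB$ finished the argument. For \ref{main} we must go on and treat the other orders as well. The following statement does this.

\begin{theorem}\label{technical}
There are constants $C_r=2^{O(r)}$, for $r\geq 0$, with the following property. Let $k\geq 2$ and $m\geq 1$ be integers, and let $r$ orders be given on a set of $n\geq k^{C_r}m(\log 2m)^r$ elements. Then there is a sequence of $k$ pairwise disjoint sets, each of size at least $m$, that is pure for all the orders.
\end{theorem}

We deduce the main result first, and prove \ref{technical} afterwards.

\medbreak
\noindent{\bf Proof of \ref{main}.}\ \
Let $C=2^rC_r$, and apply \ref{technical} with $k^{2^r}$ in place of $k$. Consider the orders in turn. If the terms of the sequence are pairwise incomparable in the current order, do nothing. Otherwise they form a chain in that order, and their positions in this chain are distinct numbers. By the theorem of Erd\H{o}s and Szekeres \cite{es}, any $x^2$ distinct numbers have a monotone subsequence of length $x$. So we can pass to a subsequence that is homogeneous for the current order, and whose length is the square root of the previous length. After at most $r$ such steps, at least $k$ terms remain.
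\bbox

In the proof of \ref{technical} there are two cases. If some thin order has many small down-sets, we pay one logarithmic factor for that order and use induction on the others. If not, a bounded number of size classes accounts for the down-sets of most elements, and one product deals with all the orders at once.

\medbreak
\noindent{\bf Proof of \ref{technical}.}\ \
We use induction on $r$. For $r=0$ we take $C_0=1$ and choose any $k$ disjoint sets of size $m$. Let $r\geq 1$, and put
$$\ell=2k,\qquad K=4r,\qquad t=8r\ell^2K^r,\qquad B=(12t)^{3^r},\qquad Q=4K^rB(8\ell^2B)^{2r},$$
$$M=128\ell^2m,\qquad m'=4\ell^2M=512\ell^4m.$$
Choose $C_r$ so that, for every $k\geq 2$,
\begin{equation}\label{choice}
k^{C_r}\geq\max\left(Q^2,\ 2048\,rB(5\ell)^r\ell^{\,C_{r-1}+4}\right).
\end{equation}
Since $\ell\leq k^2$ and $t\leq k^{O(r^2)}$, we can take $C_r=2C_{r-1}+O(r^33^r)$. This gives $C_r=2^{O(r)}$.

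By (\ref{choice}) we have $n\geq Q^2\geq B$. So \ref{structure} gives a $(t,B)$-structure $W$ with $|W|\geq n/B$. Fix a type, layered or thin, for each order. Reversal does not affect purity, so we may assume that all up-sets in $W$ of the thin orders have size at most $|W|/t$.

\medbreak
\noindent\emph{Case 1: for some thin order, at least $|W|/(2r)$ elements $v\in W$ satisfy $|D_W(v)|\leq M$.}
\medbreak

Let $W'$ be the set of these elements, and let $\prec$ be the reverse of that order, restricted to $W'$. Every up-set of $\prec$ in $W'$ has size at most $M$. By \ref{equalise} there are $d\geq 1$ and $S\subseteq W'$ such that the down-sets in $W'$ of the elements of $S$ under $\prec$ have sizes between $d$ and $2d$, and
$$|S|\geq\frac{n}{4rB\log 4M}.$$
Since $\ell\geq 4$, we have
$$\log 4M\leq \log 2m'\leq(10+4\log\ell)\log 2m\leq 5\ell\log 2m.$$
Together with (\ref{choice}) this gives $n\geq 4rB\,\ell^{\,C_{r-1}}m'(\log 2m')^r$, and therefore
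$$|S|\geq \ell^{\,C_{r-1}}m'(\log 2m')^{r-1}.$$
By induction there are pairwise disjoint sets $S_1,\ldots,S_\ell\subseteq S$, each of size at least $m'$, that form a pure sequence for the other $r-1$ orders.

We have $2\ell^2M/m'=1/2$. So by \ref{separated}, at least half of the tuples in $S_1\times\cdots\times S_\ell$ are separated in $W'$ under $\prec$. Apply \ref{covering} to $\prec$ on $W'$ with $\Lambda=2$. The resulting sequence $(A_1,\ldots,A_\ell)$ catches each of these tuples with probability at least $p^\ell$, where $p=1/(16\ell^2)$. By the second assertion of \ref{averaging}, in some outcome at least $k$ of the sets $A_j\cap S_j$ have size at least
$$\tfrac12p^2m'=\frac{m'}{512\ell^4}=m.$$
These sets are pairwise incomparable under $\prec$, and they are pure for the other orders because the $S_j$ are. This finishes Case 1.

\medbreak
\noindent\emph{Case 2: for every thin order, fewer than $|W|/(2r)$ elements $v\in W$ satisfy $|D_W(v)|\leq M$.}
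\medbreak

Then at least half of the elements $v\in W$ satisfy $m\leq|D_W(v)|\leq n$ in every thin order. Let $\Lambda=(n/m)^{1/K}$. The interval $[m,n]$ is the union of the $K$ intervals $[m\Lambda^a,m\Lambda^{a+1}]$ with $0\leq a<K$. By the pigeonhole principle there is a set $S\subseteq W$ with
$$|S|\geq \frac{|W|}{2K^r},$$
and for each thin order $<_i$ a number $d_i\geq 1$, such that $d_i\leq|D_W(v)|\leq\Lambda d_i$ under $<_i$ for all $v\in S$.

Call a tuple in $S^\ell$ \emph{good} if it is separated in $W$ for every thin order, and its entries lie in distinct layers for every layered order. By \ref{separated}, the proportion of tuples that violate this condition for a given thin order is at most
$$\frac{2\ell^2|W|}{t|S|}\leq\frac{4\ell^2K^r}{t}=\frac1{2r}.$$
For a given layered order, two independent uniform elements of $S$ lie in the same layer with probability at most $|W|/(t|S|)$. So the same bound holds for that order. Hence at least half of the tuples in $S^\ell$ are good.

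We now define a random pure sequence of length $\ell$ for each order.
\begin{itemize}
\item For a thin order $<_i$, use \ref{covering} on $W$ with $d=d_i$ and with $\Lambda$ as above. Each good tuple is caught with probability at least $(8\ell^2\Lambda)^{-\ell}$.
\item A layered order has at least $t\geq\ell$ layers and at most $B$ layers. Choose a sequence of $\ell$ distinct layers uniformly at random. Each good tuple is caught with probability at least $B^{-\ell}$.
\end{itemize}
Let $(A_1,\ldots,A_\ell)$ be the product of these $r$ sequences, chosen independently. It is pure for all the orders. It catches each good tuple with probability at least $p^\ell$, where $p=(8\ell^2B\Lambda)^{-r}$.

Apply the second assertion of \ref{averaging} with $S_1=\cdots=S_\ell=S$, and note that $\Lambda^{2r}=\sqrt{n/m}$. In some outcome at least $k$ of the sets $A_j$ have size at least
$$\tfrac12p^2|S|\geq\frac{n}{4K^rB(8\ell^2B)^{2r}\Lambda^{2r}}=\frac{\sqrt{nm}}{Q}.$$
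This is at least $m$, because $n\geq Q^2m$ by (\ref{choice}). This finishes Case 2, and \ref{technical} follows.
\bbox

\section{Appendix}

It remains to prove \ref{structure}. We begin with a single order.

\begin{theorem}\label{single}
Let $s\geq 2$ be an integer and let $<$ be an order on a set $V$ of $n\geq 8s^2$ elements. Then $<$ has an $(s,s)$-structure of size at least $n/(128s^2)$.
\end{theorem}

\Proof
Let $a=\lceil n/(128s^3)\rceil$. Write $u\prec v$ if at least $a$ elements $w$ satisfy $u<w<v$. This relation is again an order on $V$.

Suppose that there is a chain $v_0\prec v_1\prec\cdots\prec v_s$. For $1\leq j\leq s$ choose a set $X_j$ of exactly $a$ elements lying strictly between $v_{j-1}$ and $v_j$. Then $X_1<\cdots<X_s$. The union of these sets has size $sa\geq n/(128s^2)$, and $<$ is layered on it as required.

Otherwise every chain of $\prec$ has at most $s$ elements. Group the elements of $V$ by the length of the longest $\prec$-chain that ends at them. This partitions $V$ into at most $s$ antichains of $\prec$, and one of them, $X$ say, has size at least $n/s$. Between any two elements of $X$ there are at most
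$$a-1<\frac{n}{128s^3}\leq\frac{|X|}{128s^2}$$
elements under $<$.

For $w\in X$, let $d^-(w)$ and $d^+(w)$ be the numbers of elements of $X$ strictly below and strictly above $w$ under $<$. Counting the triples $u<w<v$ in $X$ gives
$$\sum_{w\in X}d^-(w)d^+(w)\leq\frac{|X|^3}{128s^2}.$$
So at least half of the elements $w\in X$ satisfy $d^-(w)d^+(w)\leq|X|^2/(64s^2)$. For each of them, one of $d^-(w),d^+(w)$ is at most $|X|/(8s)$. After reversing $<$ if necessary, there is therefore a set $W\subseteq X$ with $|W|\geq|X|/4$ such that $d^+(w)\leq|X|/(8s)$ for all $w\in W$. We have $|W|\geq n/(4s)\geq 2s$, and hence
$$|U_W(w)|\leq 1+\frac{|X|}{8s}\leq 1+\frac{|W|}{2s}\leq\frac{|W|}{s}$$
for every $w\in W$. Thus $<$ is thin on $W$, and $|W|\geq n/(128s^2)$.
\bbox

\noindent{\bf Proof of \ref{structure}.}\ \
Put $s_r=t$, and $s_{i-1}=128s_i^3$ for $i=r,\ldots,1$. Since $12s_{i-1}\leq(12s_i)^3$, we have $s_i\leq s_0\leq B$ for all $i$.

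Let $W_0$ be the ground set. For $i=1,\ldots,r$ in turn, apply \ref{single} to $<_i$ on $W_{i-1}$ with $s=s_i$, and call the resulting set $W_i$. Each step gives $|W_i|\geq|W_{i-1}|/(128s_i^2)$, that is,
$$\frac{|W_i|}{s_i}\geq\frac{|W_{i-1}|}{s_{i-1}}.$$
As $|W_0|/s_0\geq n/B\geq 1$, it follows inductively that $|W_{i-1}|\geq s_{i-1}\geq 8s_i^2$. So the hypothesis of \ref{single} holds at every step.

Let $W=W_r$. Then $|W|\geq tn/s_0\geq n/B$, and $|W_i|/s_i\leq|W|/t$ for every $i$. If $<_i$ is layered on $W_i$, the nonempty intersections of its layers with $W$ number at most $s_i\leq B$, and each has size at most $|W|/t$. If $<_i$ is thin on $W_i$, then, after the same reversal as before, its up-sets in $W$ have size at most $|W|/t$. Therefore $W$ is a $(t,B)$-structure.
\bbox

\end{document}
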